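# The Nambu sum rule for an arbitrary order parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bosonic spectrum of the one-loop BCS and NJL models with an arbitrary matrix order parameter. If there is one coupling constant and all fermions have the same gap $m$, we prove that the bosons always form pairs with $M_+^2+M_-^2=4m^2$. Next, we derive an exact sum rule that needs neither assumption. It allows for gap nodes, non-unitary states, several pairing harmonics and Fermi-liquid interactions, and it holds at any temperature and cutoff. Near $T_c$ we obtain a second rule, which involves only a finite range of frequencies and covers the damped modes of $^3$He-A. Finally, we calculate the sum of the squared Higgs masses in the general relativistic model at large cutoff, and find the condition under which the Nambu relation holds for top quark condensation.

## I. Introduction

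In models with a four-fermion interaction, one condensate determines the masses of both the fermions and the composite bosons [1]. Nambu noticed that in the s-wave superconductor and in $^3$He-B these masses are related by

$$M_+^2+M_-^2=4m^2, \tag{1}$$

where $M_\pm$ are the gaps of two partner bosons and $m$ is the fermion gap [2,3].

Volovik and Zubkov [4] proposed that this relation extends to a wide class of models, and named it the Nambu sum rule. They verified it in $^3$He-B, in thin films of $^3$He, and in a factorized version of the top quark condensation model of [5]. They left the general proof open. For $^3$He-A they obtained Eq. (1), with $m^2$ replaced by its angular average, only for approximate mass parameters.

Further models were examined in [6], and the polar phase in [7]. The known cases are reviewed in [8]. Modes with the mass $\sqrt2\,m$ were found in two-dimensional chiral superfluids with any angular momentum [9], and the effect of anisotropy on the clapping modes was calculated in [10]. Sauls and Mizushima [11] showed that in $^3$He-B Eq. (1) is violated by Fermi-liquid interactions, by higher pairing harmonics and by strong-coupling corrections. We know of no general proof of Eq. (1), and of no exact rule that replaces it when the modes are damped or the Landau parameters are nonzero.

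Here we give both. We call the gap *flat* if it is the same for all fermion species and all directions. For a flat gap and one coupling, Eq. (1) holds for every pairing representation. For an arbitrary gap, the squared boson frequencies, counted relative to those of free fermion pairs, add up to an explicit quantity, Eq. (20). In an isotropic liquid this is a multiple of the internal energy plus a term exactly linear in the Landau parameters.

As in [4], "exact" refers to the one-loop (random phase) theory at zero total momentum, with particle-hole symmetry. We make no claim about higher loops, which include the strong-coupling corrections of [11]. The tools are familiar: the one-loop polarization operator [12,13], Takagi's factorization [14], Krein's spectral shift [15], and the double commutators of the energy-weighted sum rule [16].

Section II deals with superfluids. Subsection II.A defines the model, II.B treats the flat gap, and II.C treats the undamped modes of an anisotropic gap. The general rule is derived in II.D, and the rule near $T_c$ in II.E. Section III deals with relativistic models.

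## II. Nambu sum rules in fermionic superfluids

### A. Effective action and polarization operator

After bosonization the fermions are described by

$$h=\xi\tau_3+O_\Delta,\qquad O_\phi=\begin{pmatrix}0&\phi(k)\\ \phi^\dagger(k)&0\end{pmatrix}. \tag{2}$$

The energy $\xi\in[-\Lambda,\Lambda]$ has a bounded even density $\varrho(\xi)\ge0$. We write $\int_\xi$ for $\int\varrho\,d\xi$, and $\langle\dots\rangle$ for the average over the points $k$ of the Fermi surface.

The order parameter $\Delta$ belongs to a finite-dimensional *complex* space $V$ of bounded $n\times n$ matrix functions of $k$. Rectangular matrices are completed by zeros. We use the real scalar product $(\phi,\psi)={\rm Re}\langle{\rm tr}\,\phi^\dagger\psi\rangle$, and $P$ is the orthogonal projector onto $V$. For $^3$He we have $n=2$ and $\varrho=1$, and $V$ is spanned by $\sigma_\alpha\hat k_i$.

Write $\Delta=w_L\,{\rm diag}(m_a)\,w_R^\dagger$ with unitary $w_{L,R}$ and $m_a\ge0$. The essential bounds of the $m_a(k)$ are $m_{\min}$ and $m_{\max}$. Put

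$$E_a=\sqrt{\xi^2+m_a^2},\qquad t_a=\tanh\frac{E_a}{2T},\qquad \ell(m_a)=\int_\xi\frac{t_a}{2E_a}.$$

The free energy is

$$\mathcal F=(\Delta,g^{-1}\Delta)-\int_\xi\Big\langle\sum_a2T\ln\Big(2\cosh\frac{E_a}{2T}\Big)\Big\rangle. \tag{3}$$

The coupling $g$ is an invertible symmetric operator on $V$. By "one coupling" we mean that $g$ is a positive number. A vacuum is any nonzero solution of the gap equation

$$g^{-1}\Delta=P\Psi,\qquad \Psi=w_L\,{\rm diag}\big(m_a\ell(m_a)\big)\,w_R^\dagger. \tag{4}$$

The inverse boson propagator is $K=g^{-1}-\Pi$, where

$$\Pi[O,O']=\frac12\int_\xi\Big\langle\sum_{ij}\frac{f_j-f_i}{\epsilon_i-\epsilon_j-\omega}\,O_{ji}O'_{ij}\Big\rangle. \tag{5}$$

Here $\epsilon_i$ are the eigenvalues of $h$, and $f_i$ are their Fermi occupation numbers.

For a fluctuation $\phi$, let $\phi_{ab}$ be the elements of $w_L^\dagger\phi\,w_R=X+iY$, with $X,Y$ Hermitian. In this basis $h$ consists of the blocks $\xi\tau_3+m_a\tau_1$, and $O_\phi=X\tau_1-Y\tau_2$. Let $p_a^\pm$ be the spectral projectors of a block. For $\sigma=\pm1$,

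$${\rm tr}\,p_a^+\tau_{1,2}\,p_b^{-\sigma}\tau_{1,2}=\tfrac12(1+\sigma c^\pm),\qquad c^\pm=\frac{\xi^2\mp m_am_b}{E_aE_b},$$

where the upper sign belongs to $\tau_1$. The traces are unchanged if both projectors are reversed. The mixed traces are odd in $\xi$ and drop out. With $s=\omega^2$, the quadratic form of $\Pi$ is therefore

$$\Pi[\phi]=\Big\langle\sum_{ab}\pi^+_{ab}|X_{ab}|^2+\pi^-_{ab}|Y_{ab}|^2\Big\rangle,$$

$$\pi^\pm_{ab}=\frac14\int_\xi\sum_\sigma\frac{(t_a+\sigma t_b)(E_a+\sigma E_b)}{(E_a+\sigma E_b)^2-s}\,(1+\sigma c^\pm). \tag{6}$$

All the spectral weights here are nonnegative.

Put $s_\pm=(m_a\pm m_b)^2$. The identity $1+\sigma c^\pm=\sigma[(E_a+\sigma E_b)^2-s_\pm]/(2E_aE_b)$ gives

$$\pi^\pm_{ab}=\frac{\ell(m_a)+\ell(m_b)}2+(s-s_\pm)I_{ab}(s), \tag{7}$$

$$I_{ab}=\frac14\int_\xi\frac{(t_a/E_a)(m_b^2-m_a^2-s)+(t_b/E_b)(m_a^2-m_b^2-s)}{(s_+-s)(s_--s)-4s\xi^2}. \tag{8}$$

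For $m_a=m_b=m$ this is $I_m(s)=\int_\xi t/[2E(4E^2-s)]$.

A *channel* is a complex subspace of $V$ that is invariant under $g$ and $K(s)$. The whole of $V$ is one example. Let $e_1,\dots,e_d$ be a complex orthonormal basis of a channel. The channel then has $N=2d$ real components $e_\alpha,ie_\alpha$. For a function $F(m)$ we define

$$\overline F[\phi]=\Big\langle\sum_{ab}|\phi_{ab}|^2\,\frac{F(m_a)+F(m_b)}2\Big\rangle,\qquad \overline F=\frac1d\sum_\alpha\overline F[e_\alpha]. \tag{9}$$

We call a subspace *homogeneous* if $\sum e_\alpha e_\alpha^\dagger=\sum e_\alpha^\dagger e_\alpha=(d/n)\,1$ at every $k$. In that case $\overline F=\langle\sum_aF(m_a)\rangle/n$. Each pairing harmonic of $^3$He is homogeneous, by the addition theorem for spherical harmonics.

To count damped modes we use, for $g>0$, the determinant $D(s)=\det(1-g\Pi)$ in the channel. For ${\rm Im}\,s>0$, Eq. (6) shows that ${\rm Im}\,\Pi$ is positive definite. Hence $-N\pi<{\rm Im}\ln D<0$. Also, $\ln D$ is real at large real $s$ and vanishes at infinity. The Poisson formula then gives

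$$\ln D(s)=-\int\frac{\nu(z)\,dz}{z-s},\qquad \nu(z)=-\frac1\pi\,{\rm Im}\ln D(z+i0),\qquad 0\le\nu\le N. \tag{10}$$

Below the continuum $K$ decreases with $s$, so $\nu(s)$ is the number of bosons with $M^2<s$. Inside the continuum $\pi\nu$ is the total phase shift of the fermion pairs.

### B. Nambu sum rule for a flat gap

Let $\Delta$ be invertible, and let $W=w_Lw_R^\dagger$. In a channel with projector $P_c$ we introduce

$$\mathcal C\phi=P_c(W\phi^\dagger W),\qquad (\phi,\mathcal C\phi)=\langle{\rm tr}(X^2-Y^2)\rangle. \tag{11}$$

This operator is symmetric, and its norm is at most 1. It is also antilinear. Thus $\mathcal C\phi=\eta\phi$ implies $\mathcal C(i\phi)=-\eta\,i\phi$, and its eigenvalues are $\pm\eta_1,\dots,\pm\eta_d$ with $0\le\eta_j\le1$.

Suppose now that there is one coupling and that all $m_a(k)=m$. Eq. (4) becomes $g\ell(m)=1$, and Eq. (7) gives

$$K(s)=I_m(s)\,\big[2m^2(1+\mathcal C)-s\big]. \tag{12}$$

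The factor $I_m$ has no zeros off the cut $s\ge4m^2$. This proves

**Lemma II.1.** *Consider a model with one coupling and a flat gap, with any $V$, $\varrho$, $\Lambda$ and $T$. In every channel the $N$ modes form $d$ pairs $\phi_j,i\phi_j$ with*

$$M_{j\pm}^2=2m^2(1\pm\eta_j),\qquad M_{j+}^2+M_{j-}^2=4m^2. \tag{13}$$

*In particular, every gapless mode has a partner at the threshold $2m$.*

No symmetry of the vacuum has been used. For $\eta_j=1$ the upper root lies at the branch point, as the ordinary amplitude mode does.

**Remark II.2.** Such a vacuum is an absolute minimum of Eq. (3), by the argument of Balian and Werthamer [17]. Indeed, $\mathcal F$ is the average of a sum of terms, each a function of one $m_a^2$. The derivative of this function is $1/g-\ell(m_a)$, which increases strictly. So if $V$ contains a flat element and $g\ell(0)>1$, all the minima are flat.

**Remark II.3.** In $^3$He-B we have $W=\sigma\cdot\hat k$. For $\phi=A_{\alpha i}\sigma_\alpha\hat k_i$, the projection of $\hat k_\alpha\hat k_i\hat k_j$ onto the p-wave gives

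$$\mathcal CA=\tfrac25(A^*+A^\dagger+1\cdot{\rm tr}A^*)-A^*.$$

On real tensors with $J=0,1,2$ the eigenvalues are $1,-1,-1/5$. Their moduli are the parameters $\eta^{(J)}$ of [4].

### C. Undamped modes for an anisotropic gap

In this subsection $T=0$ and there is one coupling. For $s<4m_{\min}^2$, let $\kappa_1\le\dots\le\kappa_N$ be the eigenvalues of $K(s)$. They decrease with $s$. We say that mode $j$ is *present* if $\kappa_j$ reaches zero below the threshold or in the limit $s\to4m_{\min}^2$. If the mode is absent we set $M_j=2m_{\min}$.

Eqs. (4) and (7) give

$$K(s)[\Delta]=\int_\xi\Big\langle\sum_a\frac{m_a^2}{2E_a}\,\frac{4m_a^2-s}{4E_a^2-s}\Big\rangle. \tag{14}$$

If the gap is not flat, this has a strictly positive limit at the threshold. At least one mode is then absent.

The masses can still be bounded. Let $m_{\min}>0$ and $K(0)\ge0$. By Eq. (4), $1/g$ is a weighted mean of the $\ell(m_a)$. Hence $g\ell(m_0)=1$ for some $m_0\in[m_{\min},m_{\max}]$. With $\psi(m)=m/(2E)$, Eq. (6) takes the form

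$$\pi^\pm_{ab}=\int_\xi\frac{\psi(m_a)\mp\psi(m_b)}{m_a\mp m_b}\;\frac{(E_a+E_b)^2}{(E_a+E_b)^2-s}.$$

For the upper sign the first factor is a mean of $\psi'=\xi^2/(2E^3)$. For the lower sign it is a mean of $1/(2E)$. Both functions decrease with $m$. So does the second factor, for $0\le s<4m_{\min}^2$. Therefore

$$K_{m_{\min}}\le K\le K_{m_{\max}},\qquad K_m=\ell(m_0)-\ell(m)+I_m(s)\,[2m^2(1+\mathcal C)-s]. \tag{15}$$

Next, $d\ell/dm^2=-2I_m(0)$. The function $I_m(0)$ decreases with $m$, while $m^3I_m(0)$ increases. Since $I_m(0)\le I_m(s)$, integration gives

$$\ell(m_{\min})-\ell(m_0)\le2(m_0^2-m_{\min}^2)\,I_{m_{\min}}(s),$$

$$\ell(m_0)-\ell(m_{\max})\le4m_{\max}^2\Big(\frac{m_{\max}}{m_0}-1\Big)I_{m_{\max}}(s).$$

Let $x_j$ be the ordered eigenvalues of $(1+\mathcal C)/2$. The min-max principle applied to Eq. (15) yields

$$4m_{\min}^2x_j-2(m_0^2-m_{\min}^2)\le M_j^2\le4m_{\max}^2\Big(x_j+\frac{m_{\max}}{m_0}-1\Big).$$

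Since $x_j+x_{N+1-j}=1$, we obtain

**Lemma II.4.** *At $T=0$ with one coupling, all the modes of $V$ are present if and only if the gap is flat. In any fully gapped vacuum with $K(0)\ge0$, the modes of each channel satisfy*

$$4(2m_{\min}^2-m_0^2)\le M_j^2+M_{N+1-j}^2\le4m_{\max}^2\Big(\frac{2m_{\max}}{m_0}-1\Big). \tag{16}$$

Both bounds become Eq. (1) for a flat gap. For any other gap part of the spectrum is lost to the continuum, which we now include.

### D. The general sum rule, with Fermi-liquid interactions

Let $g$ be any complex-linear coupling, with $ge_\alpha=g_\alpha e_\alpha$. The $g_\alpha$ may have either sign.

We also add finitely many real Landau fields $\varepsilon_\beta$. They contribute $-\sum\varepsilon_\beta^2/F_\beta$ to Eq. (3) and $\sum\varepsilon_\beta O_\beta$ to $h$. The vertices $O_\beta={\rm diag}(a_\beta(k),b_\beta(k))$ are bounded and Hermitian. In this normalization the $F_\beta$ are proportional to the usual Landau parameters. Because $\varrho$ is even,

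$$\int_\xi\tanh\frac h{2T}=2O_\Psi. \tag{17}$$

This matrix is off-diagonal, so $\varepsilon_\beta=0$ in equilibrium and Eq. (4) is unchanged.

The spectrum is now determined by $D=\det(1-v\Pi)$, where $v={\rm diag}(g,-F_\beta)$. Since $\Pi(-\omega)=\Pi(\omega)^T$, $D$ is a function of $s$. We define $\mathcal S$ by

$$\ln D=-\mathcal S/s+O(s^{-2}),\qquad s\to\infty.$$

If the fermion levels are discrete, $D$ is rational and

$$\mathcal S=\sum_j\Omega_j^2-\sum_j\Omega_{0j}^2.$$

Here $\Omega_j$ are the boson frequencies, and $\Omega_{0j}=|E_a\pm E_b|$ are the pair levels from which they originate. When Eq. (10) applies, $\mathcal S=-\int\nu\,ds$.

Expanding Eq. (5) gives $\Pi=-C/\omega-B/\omega^2+\dots$, with

$$C[O,O']=\frac12\int_\xi\langle{\rm tr}\,f(h)[O,O']\rangle,\qquad B[O,O']=\frac12\int_\xi\langle{\rm tr}\,f(h)[O,[h,O']]\rangle.$$

The matrix $C$ is antisymmetric, so

$$\mathcal S=-{\rm Tr}\,vB+\tfrac12{\rm Tr}(vC)^2. \tag{18}$$

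*Pairing vertices.* The replacement $\phi\to i\phi$ sends $(X,Y)$ to $(-Y,X)$. When the contributions of $e_\alpha$ and $ie_\alpha$ are added, the terms $\mp m_am_b$ in Eq. (6) cancel. The sum over $\sigma$ then leaves $t_a(E_a+\xi^2/E_a)+(a\to b)$. Thus

$$B[e_\alpha]+B[ie_\alpha]=-4\overline u[e_\alpha],\qquad u(m)=-\int_\xi\frac tE\Big(\xi^2+\frac{m^2}2\Big). \tag{19}$$

The function $u$ has a direct meaning. The internal energy is $U=(\Delta,g^{-1}\Delta)-\int_\xi\langle\sum_aE_at_a\rangle$, and by Eq. (4) this equals $\langle\sum_au(m_a)\rangle$.

*Landau vertices.* Put $R_\beta\phi=i(a_\beta\phi-\phi b_\beta)$. This operator is antisymmetric, and $[O_\phi,O_\beta]=iO_{R_\beta\phi}$. By Eq. (17), for vertices independent of $\xi$,

$$C[O,O']=-\tfrac12\langle{\rm tr}\,O_\Psi[O,O']\rangle.$$

This vanishes unless one vertex is of each type. Using also $[h,O_\beta]=iO_{R_\beta\Delta}$, we find

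$$C[O_\phi,O_\beta]=i(\phi,R_\beta\Psi),\qquad B[O_\beta,O_\beta]=(R_\beta\Delta,R_\beta\Psi).$$

Substitution into Eq. (18) proves

**Lemma II.5.** *In every vacuum, at any temperature and cutoff,*

$$\mathcal S=4\sum_\alpha g_\alpha\overline u[e_\alpha]+\sum_\beta F_\beta\Big[(R_\beta\Delta,R_\beta\Psi)-(PR_\beta\Psi,\,gPR_\beta\Psi)\Big]. \tag{20}$$

*If the eigenspaces of $g$ are homogeneous, the first term equals $(4U/n)\sum_\alpha g_\alpha$. Without Landau fields the identity holds separately in each channel.*

Let us see how this contains Eq. (1). Take one coupling, homogeneous $V$, and no Landau fields. Introduce

$$\mathcal E^2=g\,\overline{\textstyle\int_\xi2Et},$$

which depends only on $g$ and the fermion spectrum. We have $2u=-\int_\xi2Et+2m^2\ell$. Eq. (4) gives $g\,\overline{m^2\ell}=\overline{m^2}$. Hence Eq. (20) becomes

$$\mathcal S+N\mathcal E^2=2N\,\overline{m^2}. \tag{21}$$

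For a flat gap, Eq. (12) gives $D=\prod_j gI_m(s)(M_j^2-s)$. Expanding at large $s$, we see that the left side of Eq. (21) is then precisely $\sum_jM_j^2$. So $N\mathcal E^2$ compensates for the change of the pair continuum.

For $^3$He-A, where $m=\Delta_0\sin\theta$, the right side is $36\cdot\frac23\Delta_0^2$. The angular average proposed in [4] thus enters an exact identity, which includes the damping.

**Remark II.6.** If $R_\beta$ preserves $V$ and commutes with $g$, then $gPR_\beta\Psi=R_\beta\Delta$, and the bracket in Eq. (20) vanishes. Therefore $F_0^s$ and $F_0^a$ never contribute in $^3$He. For a flat gap and one coupling the bracket equals $\|(1-P)R_\beta\Delta\|^2/g\ge0$. Each Landau parameter then shifts $\mathcal S$ linearly and with its own sign, although the individual masses depend on it nonlinearly [11].

### E. Nambu sum rule near the critical temperature

Near $T_c$ the high-energy continuum drops out altogether. Take $\varrho=1$, one coupling, and $m_{\max}\ll T\le\Lambda$. Let $s/m_{\max}^2$ range over a compact set disjoint from $[0,\infty)$.

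We have $d\ell/dm^2=O(T^{-2})$, and $1/g$ is a mean of the $\ell(m_a)$. Hence $1/g-\ell(m_a)=O(m_{\max}^2/T^2)$.

In Eq. (8) we use $|t/E-1/(2T)|\le{\rm const}\cdot\min(E^2/T^3,1/T)$. Replacing $t/E$ by $1/(2T)$ and extending the integral to the whole axis therefore changes $I_{ab}$ by $O(T^{-2})$. The remaining integral is elementary:

$$I_{ab}=\frac{\pi}{8T}\,\frac{\sqrt{-s}}{\sqrt{s_+-s}\,\sqrt{s_--s}}+O(T^{-2}).$$

Consequently

$$K=\frac{\pi\sqrt{-s}}{8T}\,Q(s)+O\Big(\frac{m_{\max}^2}{T^2}\Big), \tag{22}$$

$$Q[\phi]=\Big\langle\sum_{ab}r_{ab}|X_{ab}|^2+r_{ab}^{-1}|Y_{ab}|^2\Big\rangle,\qquad r_{ab}=\sqrt{\frac{s_+-s}{s_--s}}.$$

Outside the segment $[0,4m_{\max}^2]$, each $r_{ab}$ is analytic and has positive real part. So ${\rm Re}\,Q>0$ there. The function ${\rm Tr}\ln Q$ is thus analytic off the segment, has bounded imaginary part, and is real on the rest of the real axis.

At large $s$ we have $r_{ab}^{\pm1}=1\mp2m_am_b/s+O(s^{-2})$. The $1/s$ term of $Q$ changes sign under $\phi\to i\phi$, so its trace vanishes in every channel. Hence ${\rm Tr}\ln Q=O(s^{-2})$. Its Cauchy representation then implies

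$$\int_0^{4m_{\max}^2}{\rm Im\,Tr}\ln Q(s+i0)\,ds=0. \tag{23}$$

For the leading term of Eq. (22), $\nu=N/2-\pi^{-1}{\rm Im\,Tr}\ln Q$ at $s>0$.

It remains to control the error term. The phases of the exact and the leading determinants are uniformly bounded harmonic functions of $s/m_{\max}^2$. By Eq. (22) their difference tends to zero in the upper half-plane. Their boundary values therefore have the same integrals over bounded intervals in the limit. We have shown

**Lemma II.7.** *In every channel of every vacuum, as $m_{\max}/T\to0$,*

$$\int_0^{4m_{\max}^2}\big[N-\nu(s)\big]\,ds=2Nm_{\max}^2\,[1+o(1)]. \tag{24}$$

For a flat gap the left side is $\sum M_j^2$. The lemma also covers nodal and non-unitary states.

In $^3$He-A, with $\Delta=\Delta_0\sigma_3(\hat k_1+i\hat k_2)$, the azimuthal average separates nine channels with $N=2$. They are spanned by $\sigma_\alpha(\hat k_1\pm i\hat k_2)$ and $\sigma_\alpha\hat k_3$. In the limit, each of them obeys

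$$\int_0^{4\Delta_0^2}(2-\nu)\,ds=4\Delta_0^2 .$$

**Remark II.8.** The Landau fields do not alter the leading term of Eq. (22). Eq. (5) gives

$$\omega\Pi[O,O_\beta]=-C[O,O_\beta]+i\Pi[O,O_{R_\beta\Delta}].$$

For $O=O_\phi$ the terms with $\ell(0)$ cancel on the right, so $\Pi[O_\phi,O_\beta]=O(m_{\max}/T)$. A second application gives the same bound for two Landau vertices. Eliminating the Landau fields thus changes $K$ by $O(m_{\max}^2/T^2)$.

## III. Nambu sum rules in relativistic models

### A. Higgs boson masses for general couplings

In the chiral basis, the Dirac Hamiltonian with the mass matrix $\Delta$ is Eq. (2), where $\xi=\pm|{\bf p}|$ according to helicity. There is no average over $k$. With a three-momentum cutoff, $\varrho=N_C\xi^2/(2\pi^2)$. The space $V$ consists of the mass matrices that the composite scalars can generate. Lemmas II.1, II.4 and II.5 apply as they stand.

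At large cutoff the continuum again drops out. Let $T=0$ and $L=(N_C/8\pi^2)\ln(\Lambda/m_{\max})$. For ${\rm Im}\,s>0$, the large-$\xi$ behavior of the integrands gives

$$I_{ab}=L+O(1),\qquad \ell(m)=\ell(0)-2Lm^2+O(1).$$

Let $\Lambda\to\infty$ in such a way that $\Delta$ has a nonzero limit and $(g^{-1}-\ell(0))/L\to\mu$. We allow any symmetric real-linear $\mu$, so that both coupling tensors of the general action in [4] are included. Eqs. (4) and (7) become

$$\mu\Delta+2P(\Delta\Delta^\dagger\Delta)=0,\qquad K/L\to\mathcal M^2-s, \tag{25}$$

$$\mathcal M^2\phi=\mu\phi+2P\big(\Delta\Delta^\dagger\phi+\phi\Delta^\dagger\Delta+\Delta\phi^\dagger\Delta\big). \tag{26}$$

The propagator $LK^{-1}$ tends to $(\mathcal M^2-s)^{-1}$, so the eigenvalues of $\mathcal M^2$ are the squared boson masses. The last term of Eq. (26) is antilinear and has zero trace. The two preceding terms give $4N\overline{m^2}$.

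For one coupling, Eq. (25) fixes $\mu=-2\sum m_a^4/\sum m_a^2$. It also shows that $\Delta$ is an eigenvector of $\mathcal M^2$ with the eigenvalue $-2\mu$. This proves

**Lemma III.1.** *In this limit, in every channel and for arbitrary fermion masses and mixings,*

$$\sum_jM_j^2=4N\,\overline{m^2}+{\rm Tr}\,\mu. \tag{27}$$

*For one coupling,*

$$\frac1N\sum_jM_j^2+\frac12M_h^2=4\,\overline{m^2},\qquad M_h^2=\frac{4\sum_am_a^4}{\sum_am_a^2}, \tag{28}$$

*where $M_h$ is the mass of the radial mode. If the channel is also homogeneous, then*

$$\sum_jM_j^2=2N\,\overline{m^2}-2N\,\frac{\overline{m^4}-(\overline{m^2})^2}{\overline{m^2}}. \tag{29}$$

The expression for $M_h$ is familiar from the literature on top quark condensation (see the review [18]). Eq. (29) says that the Nambu value $2N\overline{m^2}$ is an upper bound. It is attained only for degenerate fermions.

As a check, the minimal top condensate has $N=4$, $\overline{m^2}=\frac34m_t^2$ and $M_h=2m_t$. Eq. (28) then gives $\sum M_j^2=4m_t^2$.

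### B. Top quark condensation without factorization

Let $V$ contain all $6\times6$ matrices, and let $(\mu\phi)_{ab}=\mu_{ab}\phi_{ab}$ with arbitrary real $\mu_{ab}$. Consider a diagonal vacuum with nonzero quark masses. Eq. (25) gives $\mu_{aa}=-2m_a^2$. For $a\ne b$ the components $\phi_{ab},\phi_{ba}$ form a channel with $N=4$. Eq. (27) now yields

**Lemma III.2.** *In this channel*

$$\sum M^2=4(m_a^2+m_b^2)+2(\mu_{ab}+\mu_{ba}-\mu_{aa}-\mu_{bb}). \tag{30}$$

*The sum rule of [4] holds if and only if $\mu_{ab}+\mu_{ba}=\mu_{aa}+\mu_{bb}$.*

The factorized couplings of [4] give $\mu_{ab}=A_a+B_b$ and satisfy this condition.

**Remark III.3.** Some condition on the couplings is unavoidable. Increase $\mu_{tc}=\mu_{bc}$, the entry that joins the third left-handed doublet to $c_R$. This preserves the electroweak symmetry, the gap equation and the stability of the vacuum. It also makes the sum in the $t\bar c$ channel arbitrarily large. Thus the dominance of one fermion mass does not by itself imply $\sum M^2\approx4m_t^2$.

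### C. Nambu pairs with any mass ratio

Take three Dirac fermions, one coupling with $g\ell(0)>1$, and

$$V=\Big\{{\rm diag}\Big(z_1,\;z_2,\;\frac{z_1+z_2}{2c}\Big)\Big\},\qquad c=\cos\alpha\in(0,1).$$

By Remark II.2 the ground state is $\Delta=m\,{\rm diag}(e^{i\alpha},e^{-i\alpha},1)$, up to a phase and complex conjugation. The modes $\Delta$ and $i\Delta$ have the masses $2m$ and $0$.

The remaining pair has the form $\phi=W\,{\rm diag}(\zeta)$. Orthogonality to $\Delta$ means $\sum\zeta_a=0$. Membership in $V$ means $b\cdot\zeta=0$, where $b=(e^{i\alpha},e^{-i\alpha},-2c)$. Hence $\zeta\propto(1,1,1)\times b$. Since $\sum b_a=0$, Eq. (11) gives

$$\eta=\frac{|\zeta\cdot\zeta|}{\zeta\cdot\zeta^*}=\frac{|b\cdot b|}{b\cdot b^*}=\frac{|4c^2-1|}{1+2c^2}. \tag{31}$$

This takes every value in $[0,1)$. Thus every mass ratio allowed by Eq. (1) occurs in the ground state of a relativistic model.

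For $c^2=7/10$ we get $\eta=3/4$, and the masses are $\sqrt{1/8}\,(2m)$ and $\sqrt{7/8}\,(2m)$. These are the ratios suggested in [4] for the 125 GeV boson and a partner near 325 GeV. The example has no electroweak structure, and we do not offer it as a realistic theory.

## IV. Conclusions and discussion

We have proved the Nambu sum rule for the one-loop models of Eqs. (2) and (3) with an arbitrary order parameter. It originates in the complex structure of the order parameter space. The term of the boson action that distinguishes amplitude from phase is antilinear, and so has zero trace. What remains of the rule depends on the model.

1. With one coupling and a flat gap, the individual masses obey Eq. (1) for any pairing representation and at any temperature.
2. For any other gap, the set of undamped modes at $T=0$ is incomplete. In stable, fully gapped states the masses obey the bounds of Eq. (16).
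3. With the continuum included, Eq. (20) holds for any gap, any finite set of pairing harmonics and any finite set of Landau parameters. Near $T_c$, the finite-range rule of Eq. (24) holds as well.
4. In relativistic models at large cutoff, Eqs. (27)–(30) give the sum of the squared masses for unequal fermions and general couplings.

For damped modes these rules constrain the integrated phase, and they do not fix the individual complex poles. Their extension beyond one loop remains open.

## References

[1] Y. Nambu and G. Jona-Lasinio, Phys. Rev. **122**, 345 (1961).

[2] Y. Nambu, Physica D **15**, 147 (1985).

[3] M. Mukerjee and Y. Nambu, Ann. Phys. (N.Y.) **191**, 143 (1989).

[4] G. E. Volovik and M. A. Zubkov, Phys. Rev. D **87**, 075016 (2013), arXiv:1209.0204.

[5] V. A. Miransky, M. Tanabashi and K. Yamawaki, Phys. Lett. B **221**, 177 (1989).

[6] G. E. Volovik and M. A. Zubkov, arXiv:1302.2360, arXiv:1305.7219 and arXiv:1410.7097.

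[7] M. A. Zubkov, *Fermi points and the Nambu sum rule in the polar phase of $^3$He*, arXiv:1705.02231.

[8] G. Shchedrin and D. M. Lee, *Nambu identity and collective modes in superconductors and superfluid $^3$He*, arXiv:1704.02395; G. E. Volovik, *$^3$He Universe 2020*, arXiv:2008.04682.

[9] W.-H. Hsiao, *Universal collective modes in 2 dimensional chiral superfluids*, arXiv:1808.09953.

[10] J. A. Sauls, H. Wu and S. B. Chung, arXiv:1503.00624.

[11] J. A. Sauls and T. Mizushima, Phys. Rev. B **95**, 094515 (2017), arXiv:1611.07273.

[12] D. Vollhardt and P. Wölfle, *The Superfluid Phases of Helium 3* (Taylor and Francis, London, 1990).

[13] S. P. Klevansky, Rev. Mod. Phys. **64**, 649 (1992).

[14] R. A. Horn and C. R. Johnson, *Matrix Analysis* (Cambridge University Press, 1985), Sec. 4.4.

[15] M. G. Krein, Mat. Sbornik **33**, 597 (1953).

[16] D. J. Thouless, Nucl. Phys. **22**, 78 (1961).

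[17] R. Balian and N. R. Werthamer, Phys. Rev. **131**, 1553 (1963).

[18] G. Cvetič, Rev. Mod. Phys. **71**, 513 (1999).
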